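# Twin-width 2 Can Be Approximated in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Most algorithms for graphs of bounded twin-width need a contraction sequence as part of their input. Whether a sequence of bounded width can be found efficiently has been open already for twin-width 2. We settle this case. We give a polynomial-time algorithm which, for an arbitrary graph $G$, either outputs a contraction sequence whose width is bounded by an absolute constant, or correctly reports that $G$ has twin-width more than 2. Earlier algorithms had to exclude a biclique or a half-graph, and their width depended on the excluded graph. Our algorithm also outputs a branch decomposition of bounded mim-width.

## 1 Introduction

Twin-width was introduced by Bonnet, Kim, Thomassé and Watrigant [8]. A graph has small twin-width if it can be contracted to one vertex so that, at all times, each part interacts non-trivially with few other parts. Such a *contraction sequence* is the input of most algorithms in the area, and finding one is the area's central algorithmic problem.

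Twin-width at most 1 can be recognized in polynomial time [7], while recognizing twin-width at most 4 is NP-complete [2]. Approximation algorithms exist for ordered graphs [6] and under restrictive parameters such as treedepth [12]. The recent model checking algorithm of Dreier, Mählmann and Toruńczyk [11] avoids decompositions of constant width, and leaves their computation open.

Bergougnoux, Gajarský, Guśpiel, Hliněný, Pokrývka and Sokołowski [4] singled out twin-width 2 as the first open case. They proved that graphs of twin-width at most 2 without a $K_{t,t}$ subgraph have bounded tree-width. For these graphs they computed sequences of width $2^{\mathrm{poly}(t)}$. Heinrich, Lichter, Pakhomenko and Raßmann [15] proved that excluding a semi-induced half-graph already bounds the rank-width, which gives a similar algorithm. This route ends there, since unit interval graphs have twin-width at most 2 and unbounded rank-width. Most recently, Bonnet and Chang [5] showed that twin-width at most 2 implies mim-width at most 8. Their construction, however, starts from a given sequence of width 2.

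**Our contribution.** We solve the problem for all graphs of twin-width 2.

**Theorem 1.1.** *There are a constant $c$ and a polynomial-time algorithm which, given a graph $G$, either correctly reports that $G$ has twin-width more than 2, or outputs a contraction sequence of $G$ of width at most $c$ and a branch decomposition of $G$ of mim-width at most $c$.*

Together with the algorithms for mim-width [3, 10, 16], this removes the need for a given sequence from the algorithmic consequences in [5].

**Corollary 1.2.** *Maximum Independent Set, Dominating Set, Connected Dominating Set, Feedback Vertex Set and $k$-Coloring for fixed $k$ are solvable in polynomial time on graphs of twin-width at most 2, with only the graph as input.*

We make no attempt to optimize $c$ or the degree of the polynomial, and both are large.

The fringes and blocks of Section 3.1 are a variant of the fringes and auxiliary partitions of Bonnet and Chang [5], which build on chain graphs found in [15]. Describing a low-rank cut by a few vertices is in the spirit of Grohe and Neuen [14]. The final dynamic programming follows the pattern of [1].

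## 2 Related Definitions and Tools

Graphs are finite and simple, and $V=V(G)$. *Bounded* means bounded by an absolute constant.

The *trace* of $v\notin A$ on $A$ is $N(v)\cap A$, and $v$ *splits* $A$ if this trace is neither $\emptyset$ nor $A$. Disjoint sets $A,B$ are *homogeneous* if they are complete or anticomplete to each other. We write $\mathrm{rk}(A,B)$ for the rank over $\mathbb F_2$ of their adjacency matrix. It is bounded exactly when the vertices of one side have boundedly many traces on the other. The *cut-rank* of $A$ is $\mathrm{rk}(A,V\setminus A)$.

The sets $A,B$ form a *chain graph* if the traces of $A$ on $B$ are linearly ordered by inclusion. This property is symmetric, and it survives adding a vertex that does not split the other side. Taking the smallest and the largest trace gives the following.

**Observation 2.1.** *If nonempty sets $A,B$ form a chain graph, then for some $a,a'\in A$ the vertices of $B$ that split $A$ are exactly those in $N(a)\triangle N(a')$.*

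A set $U$ is *$k$-simple* if the matrix between $U$ and $V\setminus U$ contains, up to reordering, neither the $k\times k$ identity matrix nor its complement. We say *simple* if $k$ is bounded. By pigeonhole, $U$ is simple if its matrix is covered by boundedly many submatrices, each of which has bounded rank, is a chain graph, or comes from the cut of a simple set. So Boolean combinations of boundedly many simple sets are simple. The *mim-width* of a branch decomposition is the largest size of an induced matching across one of its cuts.

A *contraction sequence* consists of partitions $\mathcal P_1,\dots,\mathcal P_n$ of $V$. It starts with singletons, and each step merges two parts. We call the index the *time*. Two parts are joined by a *red edge* if they are not homogeneous, and $N^r(P)$ is the set of red neighbours of $P$. The *width* is the maximum red degree, and the *twin-width* is the minimum width of a sequence. It does not increase in induced subgraphs.

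An ordered matrix has *grid rank* at least $m$ if its rows and its columns can each be divided into $m$ intervals so that every zone has at least $m$ distinct rows or at least $m$ distinct columns.

**Theorem 2.2** (Bonnet et al. [6]). *For every $m$ there are $c$ and a polynomial-time algorithm which, given a graph with a vertex order whose adjacency matrix has grid rank less than $m$, outputs a contraction sequence of width at most $c$.*

A *decomposition* of $G$ is a rooted tree whose nodes are nonempty subsets of $V$. The root is $V$, and each inner node is partitioned by its children, of which there are at least two. The *uncles* of a node are its siblings and the siblings of its ancestors.

**Definition 2.3.** A decomposition is *$k$-tame* if every node $U$ is $k$-simple, has at most $k$ children, and has a *list* of at most $k$ uncles whose union $\Omega$ contains a set $S$ with
$$\mathrm{rk}\big(U,\,V\setminus(U\cup S)\big)\le k\qquad\text{and}\qquad \mathrm{rk}\big(S,\,V\setminus(U\cup\Omega)\big)\le k .$$
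The lists are *coherent* if the list of each child consists of its siblings and members of its parent's list.

Finally, a set or a family of sets is *describable* if a polynomial-time procedure computes it from $G$ and advice consisting of boundedly many vertices and bits. The proof fixes one such procedure. Hence all describable sets can be listed in polynomial time.

## 3 Proof of Theorem 1.1

The proof has three steps.

- **Step I:** We normalize a sequence of width 2 so that the boundaries between its pieces become describable.
- **Step II:** We turn the sequence into a tame decomposition with describable nodes. Dynamic programming can then search for such a decomposition without knowing the sequence.
- **Step III:** We show that every tame decomposition into singletons orders the vertices with bounded grid rank.

Steps I and II prove the following statement.

**Proposition 3.1.** *There are constants $r,k$ with the following property. Let $G$ have twin-width at most 2, and let $Z\subseteq V$ with $|Z|\le r+1$. Then $G$ has a $k$-tame decomposition with coherent lists and describable nodes, in which every leaf is a singleton or a set of cut-rank at most $r$ disjoint from $Z$.*

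The size of $Z$ will affect only the length of the advice, so this statement is not circular.

### 3.1 Proving Step I

A *witness* for parts $P,P'$ is a vertex outside $P\cup P'$ that is complete to one of them and anticomplete to the other. The pair is *collapsible* if it has no witness and

1. $PP'$ is red, or
2. $PP'$ is not red and $\emptyset\ne N^r(P)\subseteq N^r(P')$.

Merging a collapsible pair creates no new red edge.

**Lemma 3.2.** *$G$ has a sequence of width at most 2 which merges a collapsible pair whenever one exists.*

*Proof.* Let $\mathcal Q_0,\mathcal Q_1,\dots$ be a continuation of width at most 2, and let $P,P'\in\mathcal Q_0$ be collapsible. We find a continuation that starts by merging them.

In case 1, merge in each $\mathcal Q_i$ the parts containing $P$ and $P'$. If distinct, they are red neighbours. A part homogeneous to both is homogeneous to their union, as there is no witness. So we only contract a red edge, which keeps red degrees at most 2.

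In case 2, move $P$ in each $\mathcal Q_i$ to the part containing $P'$. A part homogeneous to the latter consists of parts of $\mathcal Q_0$ not red to $P'$, hence not red to $P$. As there is no witness, it stays homogeneous. So no red edge is added.

In both cases it remains to delete repeated partitions. ∎

Fix such a sequence. A time is *settled* if it has no collapsible pair. Times $1$ and $n$ are settled.

An *end* is a part of red degree 1, except that in a red component with two parts only one of them, chosen arbitrarily, is an end. Every vertex has a *home*, initially its own part. After each merge, we replace every home by the part containing it. Then we move all vertices whose home is an end to the red neighbour of that end. By induction, the home of $v$ is the part containing $v$ or a red neighbour of it.

Let $B_s(X)$, or just $B(X)$, be the set of vertices with home $X$ at time $s$. The nonempty sets $B(X)$ are the *blocks*. They partition $V$ and get coarser over time. A *parent* of a red edge $XL$ is a red edge of the previous time with one endpoint inside $X$ and the other inside $L$.

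**Lemma 3.3.** *Let $XL$ be a red edge at time $s$.*

*(a) If neither endpoint is an end, $XL$ has at most one parent.*

*(b) The sets $X\setminus B(L)$ and $L\setminus B(X)$ form a chain graph.*

*(c) At most one of $X\cap B(L)$ and $L\cap B(X)$ is nonempty. If $F=L\cap B(X)$ is nonempty, then at time $s$ or at an earlier settled time, $F$ was an end with red neighbour $A_F\subseteq X$.*

*Proof.* If $L$, say, is an end, then $L\subseteq B(X)$ and $B(L)=\emptyset$, and we take $A_F=X$.

Otherwise both endpoints have red degree 2, and we may assume $L\in\mathcal P_{s-1}$. If $X$ was just created from $P,P'$, at most one of them was red to $L$, since otherwise $L$ would now have red degree 1. This gives (a).

Thus $X$ consists of the endpoint of the parent, if any, and of parts homogeneous to $L$. Vertices that just moved from an end lie in that end or in their new home. So $X\cap B(L)$ and $L\cap B(X)$ are the same as for the parent, or empty if there is none. Induction gives (b) and (c), with $A_F$ inherited from the parent.

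It remains to check that if $F$ is an end at time $\tau$ and the edge has no end at time $\tau+1$, then $\tau$ is settled. A collapsible merge not involving $F$ does not raise its red degree. One involving $F$ either merges it with $A_F$ or leaves $A_F$ with red degree 1. So the merge was not collapsible. ∎

We call $F$ a *fringe* and $A_F$ its *base*. No vertex outside $F\cup A_F$ splits $F$.

The *cells* at time $s$ form the common refinement of the parts, the blocks and, for each fringe $F$, the partition of $V$ into $F$, $A_F$, the other vertices complete to $F$, and the rest. A fringe subdivides only its own part and the red neighbours of that part. So every part and every block consists of boundedly many cells. A fringe either is an end, and then subdivides no part, or is inherited with its base. So cells get coarser over time.

For a union $M$ of blocks, its *border* $\partial_sM$, or $\partial M$, is the set of vertices outside $M$ that split a cell inside $M$. Two blocks are *in contact* if one meets the border of the other. *Distance* between blocks refers to the contact graph.

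**Lemma 3.4.**

*(a) If $v\in\partial B(X)$ splits a cell $\Gamma\subseteq B(X)$, then $\Gamma\subseteq X$ and $v\in L\cap B(L)$ for some $L\in N^r(X)$. Hence the contact graph has maximum degree at most 2, blocks are simple, and each cell of a block $B$ forms a chain graph with $B'\cap\partial B$ for every other block $B'$.*

*(b) Let $B,B'$ be distinct blocks. At any earlier time, at most one pair of blocks, one inside $B$ and one inside $B'$, is in contact.*

*(c) At a settled time, the border of every block is describable.*

*Proof.* (a) A vertex of a fringe $F'$ splits no cell outside $F'\cup A_{F'}$. Suppose that $\Gamma$ lies in a fringe $F\subseteq L$. Then $v\in A_F\subseteq X$. As $v\notin B(X)$, it lies in a fringe $F'\subseteq X$ of the other red edge at $X$. But $F'\cup A_{F'}$ avoids $L$, a contradiction. So $\Gamma\subseteq X$.

If $v$ were in a fringe $F'$, then $\Gamma\subseteq A_{F'}$, and the home of $v$ would be $X$. So $v$ lies in its home, which is a red neighbour of $X$. The rest follows from Lemma 3.3(b).

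(b) Blocks in contact stay in contact as long as they are distinct. By (a), a pair in contact one step earlier has as its homes a parent of the red edge between the homes of $B$ and $B'$. Apply Lemma 3.3(a) and induction.

(c) Let $B=B(X)$. Fix a cell $\Gamma$ and a red neighbour $L$ such that the set $D$ of vertices of $L\cap\partial B$ splitting $\Gamma$ is nonempty. By Observation 2.1, $D\subseteq N(x)\triangle N(x')$ for some $x,x'\in\Gamma$. All vertices of this difference outside $B$ lie in $\partial B$. It suffices to remove those in $B$ while keeping $D$.

Adjacency to a witness for $X,L$ removes $X$. Now let $F\subseteq B$ be a fringe. If $\Gamma$ avoids $A_F$, then $x$ and $x'$ agree on $F$, and there is nothing to remove. If $\Gamma\subseteq A_F$, then $D$ lies in the second red neighbour $O$ of $A_F$ at the time when $F$ was an end. That time is settled and $N^r(F)\subseteq N^r(O)$. So $F,O$ have a witness, and adjacency to it removes $F$. ∎

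Two vertices of a union $M$ of blocks are in the same *class* of $M$ if they have the same neighbours outside $M\cup\partial M$. Each cell of $M$ lies in one class. Classes only get finer when we pass to a smaller union or an earlier time.

**Lemma 3.5.** *Let $t<t^+$ be consecutive settled times. At most one block $B^+$ of time $t^+$ is not a block of time $t$. The blocks of time $t$ inside $B^+$ can be numbered $B_1,\dots,B_p$ so that, at time $t$, each $M_j=B_j\cup\dots\cup B_p$ has boundedly many classes and is in contact with boundedly many outside blocks.*

*Proof.* Consider a single merge, creating a part $P^*$. Let $H=P^*$, unless $P^*$ is an end, in which case $H$ is its red neighbour. Then $B(H)$ is a union of at most four previous blocks, and every other block is a previous block. Indeed, an end other than $P^*$ and its neighbours had a nonempty block only if it lay in a two-part component. That block just moves to a home that was empty.

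Call a part *new* if it is not in $\mathcal P_t$. We claim that at each time $s\in(t,t^+]$, every new part is $H$ or an end adjacent to $H$, and that the sets $B_s(H)$ increase with $s$. This holds for $s=t+1$.

Each later merge is of a collapsible pair $P,P'$, which was not collapsible at time $t$. So one of $P,P'$ is new or, in case 2, a member of $N^r(P)$ is new. In case 2 these members have red degree 2. Hence $H\in\{P,P'\}$, or we are in case 2 and $H\in N^r(P)$. Either way, after the merge every new part other than $P^*$ has $P^*$ as its only red neighbour. The claim follows.

So all blocks other than $B_s(H)$ are blocks of time $t$. Number the blocks inside $B^+$ in the reverse order of their entering $B_s(H)$. Then $M_j$ consists of at most four blocks of time $t$ and possibly one set $B_s(H)$. It suffices to treat the latter.

An outside block in contact with $B_s(H)$ at time $t$ is in contact with it at time $s$, so there are at most two. Now let $v\notin M_j\cup\partial_tM_j$. If $v\notin\partial_sB_s(H)$, it has one of boundedly many traces on $B_s(H)$. Otherwise $v$ lies in a red neighbour $L$ of $H$ that is not an end, so $L\in\mathcal P_t$. Given $L$, the trace of $v$ is determined by its adjacency to boundedly many cells of time $t$, namely those in $L$ and its red neighbours. ∎

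Blocks themselves need not be describable. The two blocks in contact with a block $B'$ may contain many interchangeable pieces, which we now isolate.

**Lemma 3.6.** *Let $B,B'$ be blocks in contact at a settled time, and let $B''$ be the other block in contact with $B'$, if any. Let $U$ be simple. There are a describable set $C\subseteq B$ and a describable family of disjoint sets, called* tails attached to $B'$, *that avoid $C\cup Z$ and satisfy the following.*

*(a) The set $C$ and the tails cover $B\cap\partial B'$. Each tail lies inside $B$ or inside $B''$, and is contained in $U$ or disjoint from $U$.*

*(b) Tail vertices have boundedly many types, each occurring in tails of both $B$ and $B''$. If $u$ is a tail vertex and $v$ lies outside $B'$ and outside the tail of $u$, their adjacency depends only on $v$ and the type of $u$.*

*(c) No tail vertex lies in the border of a block other than $B'$.*

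*(d) For every simple set, boundedly many tails meet both it and its complement.*

*The bounds in (b) and (d) do not depend on $U$ or $Z$.*

*Proof.* If $B''$ does not exist, take $C=\partial B'$ and no tails. Otherwise let $X,L,Y$ be the homes of $B,B',B''$, and let $R$ be the other red neighbour of $X$. If their red component is a cycle of length 3 or 4, then $X,Y$ have a witness. We then take $C=X\cap\partial B'$ and no tails. So assume that $Y$ is neither equal nor adjacent to $R$.

Choose one vertex from each cell of $B$ and of $B(R)$. Also choose one vertex outside $B\cup\partial B$ for each trace that such vertices have on $B$. The *type* $\tau(v)$ is the adjacency of $v$ to the chosen vertices. For some function $f$, the adjacency of $u\in B$ and $v\notin B\cup\partial B$ equals $f(\tau(u),\tau(v))$.

On $V\setminus\partial B$, draw an arc $u\to v$ whenever the adjacency of $u,v$ differs from $f(\tau(u),\tau(v))$. No arc leaves $B$.

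Suppose $f(\sigma,\tau)\neq f(\tau,\sigma)$. Then every vertex of type $\sigma$ is joined by an arc, in one direction, to every vertex of type $\tau$. Among the vertices of $B$ of these two types, take $u$ with an inclusion-maximal reachable set, say of type $\sigma$. Then $u$ reaches all vertices of $B$ of type $\tau$. So the vertices of type $\tau$ in $B$ form a describable set, which is also true if no $u$ exists. Call $\tau$ *decided*. After doing this for all such pairs, $f$ is symmetric on undecided types.

Let $I$ be the set reachable from vertices of decided type in $B$. Let $O$ be the set of vertices that reach a vertex of decided type outside $B$. Then $I\subseteq B$ and $O\cap B=\emptyset$. On the remaining vertices the digraph is symmetric, and each of its *components* is inside $B$ or disjoint from $B$. If $u$ lies in a component, its adjacency to a vertex $v$ outside this component and $\partial B$ depends only on $v$ and $\tau(u)$.

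Suppose many components meet both a given set and its complement. Take a crossing arc in each, and keep those with the same pair of types. Their endpoints give an identity matrix or its complement. This proves (d) for components.

Start with the components that meet $\partial B'$, and discard components in three stages.

1. Discard the boundedly many that meet $Z$, or meet both $B''$ and its complement, or meet both $U$ and its complement. The advice names them and says which lie in $B$. Each remaining component lies in $B$ or in $B''$.
2. Discard those that meet $\partial B(R)$. They lie in $B$, because $Y$ is not adjacent to $R$.
3. While some type occurs in the remaining components on one side only, discard all components containing it. The advice records the type and the side.

The remaining components are the tails. Let $C$ consist of $I$ and the discarded components inside $B$.

Now (a) and (d) hold. For (b) it remains to consider $v\in\partial B\cap B(R)$. A tail vertex splits no cell of $B(R)$, so its type determines its adjacency to $v$.

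Finally, (c) holds for tail vertices in $B$ by stage 2. If a tail vertex of $B''$ were in the border of a block $D\ne B'$, so would be a tail vertex of $B$ of the same type. Then the home of $D$ would be $R$, and it would be adjacent to $Y$, a contradiction. ∎

### 3.2 Proving Step II

We build the decomposition from the root, following the blocks backwards in time. Empty sets are omitted. A child equal to its parent is identified with it and keeps the parent's list.

**Regions and states.** A *region* is a describable node $K$, given with a block $B_K\supseteq K$ of a settled time $t_K$ and a set $Q_K$ disjoint from $B_K$. The first region is $V$, with $t_V=n$ and $Q_V=\emptyset$. The others will be tails. We will guarantee:

- **(R1)** Both $\mathrm{rk}(K,B_K\setminus K)$ and $\mathrm{rk}(K,V\setminus(K\cup Q_K))$ are bounded.
- **(R2)** The node $K$ has a bounded list of uncles that covers $Q_K$, and $Q_K$ has bounded rank against the vertices outside $K$ and these uncles.

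Fix a region $K$. A *state* is a triple $(U,M,t)$ with $U\subseteq M\cap K$, where $t$ is settled and $M$ is a block or one of the sets $M_j$ of Lemma 3.5. A vertex outside $U$ is *quiet* if it splits no intersection of $U$ with a class of $M$. It is *live* if it is not quiet and lies in $K\cup Q_K$. Quiet vertices stay quiet in all later states of a branch. By (R1), $U$ has bounded rank against its outside vertices that are not live.

**Rounds.** We start from $(K,B_K,t_K)$. Consider a state $(U,B^+,t^+)$ where $B^+$ is a block. If $t^+=1$, then $U$ is a singleton leaf. Otherwise let $t$ be the previous settled time. If $B^+$ is a block at time $t$, pass to $(U,B^+,t)$.

If it is not, we perform a *round*, with the notation of Lemma 3.5, $U_1=U$ and $M_{p+1}=\emptyset$. Step $j=1,\dots,p$ processes the state $(U_j,M_j,t)$ as follows.

1. For each block $B'\subseteq B^+$ in contact with $B_j$, apply Lemma 3.6 to $B_j$, $B'$ and the current set. Remove from the current set the union $T$ of the tails that it contains.
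2. Split the rest into $W\subseteq B_j$ and $W'\subseteq M_{j+1}$. This gives states $(W,B_j,t)$ and $(W',M_{j+1},t)$.
3. Trim these to subsets $\overline W$ and $\overline{W'}$, defined below.

The children of $U_j$ are the at most two sets $T$, the sets $\overline W$ and $\overline{W'}$, and one leaf containing all trimmed vertices. We continue from $(\overline W,B_j,t)$, and we put $U_{j+1}=\overline{W'}$. The *distance of step $j$* from a block is the distance of $B_j$ from it.

Along a branch, a vertex of $K$ is *lost* in a set $T$, or on the other side of item 2, or by being *trimmed* on the branch's own side. Each set $T$, each such other side, and the set $Q_K$ is called a *piece*. A *group* of a state is a nonempty set consisting of all live vertices in one piece and one cell.

An *anchor* of a state $(W,M,t)$ is a vertex of $W$ that splits a group and lies outside the block containing that group. Let $\overline W$ be the least set with these properties:

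- it contains the anchors, $Z\cap W$, and one chosen representative of each class meeting $W$;
- it contains every vertex of $W$ that distinguishes one of its members from the representative of that member's class.

Trimmed vertices are therefore quiet for $\overline W$.

**Lemma 3.7.** *Each live vertex of a state $(U,M,t)$ lies in $\partial M$, or lies in $M$ and in a tail of the current round attached to a block inside $M$. The latter is impossible if $M$ is a block. Hence live vertices lie in boundedly many blocks, all at distance at most 1 from $M$.*

*Proof.* Vertices outside $M\cup\partial M$ and trimmed vertices are quiet. Let $u\in M$ be lost in a tail of the current round that is attached to a block $B'\not\subseteq M$. Only one of the two blocks containing these tails lies in $M$. Take a tail vertex $u'$ of the same type in the other one. By Lemma 3.6(c), $u'\notin M\cup\partial M$. By Lemma 3.6(b), $u$ and $u'$ have the same trace on $U$. So $u$ is quiet.

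Tails avoid the block they are attached to. Thus once a branch enters a single block, all vertices lost from that block are quiet, and they stay so. The count follows from Lemma 3.5, since the remaining tails come from steps whose block is outside $M$ and in contact with it. ∎

Let $B'$ be a block containing live vertices. If $B'\subseteq B_K$, its *separating round* is the last round on the branch, possibly the current one, whose block $B^+$ contains $B'$. Write $U^0$ for the set with which this round started, and $B'_0$ for the block among its $B_1,\dots,B_p$ that contains $B'$.

**Lemma 3.8.** *Let $B'$ contain live vertices of a state $(U,M,t)$.*

*(a) If $B'\cap B_K=\emptyset$, these vertices lie in $Q_K$, and no vertex of $K\setminus U$ splits a group in $B'$.*

*(b) If $B'\subseteq B_K$, these vertices lie in $U^0$. They were lost in the separating round, in pieces from steps at distance at most 2 from $B'_0$.*

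*(c) In case (b), let $v\in U^0\setminus U$ split a group in $B'$. Then $v$ was lost in the separating round. Either it lies in a piece from a step at distance at most 3 from $B'_0$, or it lies in $B'_0$ and was trimmed after the group had been lost in a set $T$.*

In particular, every state has boundedly many groups.

*Proof.* The first claim of (a) holds by definition.

For (b), vertices of $K\cap B^+$ outside $U^0$ are quiet by Lemma 3.7, and so are trimmed vertices. So the live vertices of $B'$ were lost in pieces of the separating round. A tail from step $j$ lies within distance 2 of $B_j$. If they were lost on the other side at step $j$, then either $B_j=B'_0$, or the branch entered $B_j$. In the latter case $B_j$ is in contact with $B'_0$ by Lemma 3.7.

We prove (c) and the rest of (a) together. Let $v$ split a group $\Gamma\subseteq B'$. We consider how $v$ was lost, and refer to the blocks and cells of that round.

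Suppose $v$ was trimmed from a set $W$. If $\Gamma$ was lost later, it lies in one class of $\overline W$, which $v$ does not split. So $\Gamma$ lies inside a group of $W$. As $v$ is not an anchor, it lies in the same block as $\Gamma$. By Lemma 3.7, $\Gamma$ was lost in a set $T$ of the same round. This is the last alternative in (c).

Suppose $v$ was lost in a piece of the separating round. Its block is at distance at most 1 from $B'_0$, so the argument for (b) gives distance at most 3.

Finally, suppose $v$ was lost in a piece of a round whose block $B^+$ avoids $B'$. Then $v$ lies in the border of the block $D$ containing $\Gamma$, and $D$ is outside $B^+$. By Lemma 3.6(c), $v$ is in no tail of this round. By Lemma 3.4(b), only one block inside $B^+$ is in contact with $D$, and it contains $v$. The branch's own side contains such a block, because the vertices of $\Gamma$ are live. So $v$ was not on the other side either, a contradiction. ∎

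**Lemma 3.9.** *All children created in a round are describable.*

*Proof.* Consider a state before trimming. For a block $B'$, let $A(B')$ be the set of all vertices outside $B'$ that split a group in $B'$. By Observation 2.1 and Lemma 3.4, it is the intersection of $\partial B'$ with a union of boundedly many sets $N(q)\triangle N(q')$. So it is describable.

The class of a vertex is determined by its adjacency to boundedly many vertices. Thus we can compute the trimmed set from its anchors and from any *ambient set*, meaning a superset of the untrimmed set whose other vertices are all quiet.

*The set $\overline W\subseteq B_j$.* By Lemma 3.7, $K\setminus\partial B_j$ is an ambient set. We describe the anchors $W\cap A(B')$ for each block $B'$ with live vertices. In case (a) of Lemma 3.8 they form the set $K\cap A(B')$.

In case (b), let $B_0\supseteq W$ be the block that the branch entered in the separating round. Take the set $C$ obtained there for $B_0$ and $B'_0$. Remove from it the tails attached to $B'_0$ at an earlier step of that round, of which there is at most one family. Call the result $C^*$. We claim that
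$$W\cap A(B')=K\cap C^*\cap A(B').$$

The inclusion from left to right follows from Lemma 3.6(a). Conversely, let $v$ belong to the right-hand side. It splits a group contained in $U^0$, so it is not quiet for $U^0$. As $v\in K\cap B_0$, Lemma 3.7 gives $v\in U^0$. If $v\notin W$, then by Lemma 3.8(c) it was lost in a piece of the separating round. Being in $B_0$, it was lost in a tail. This tail is attached to $B'_0$ by Lemma 3.6(c), contradicting $v\in C^*$.

The descriptions of $K$, $C^*$ and the borders refer to no other node. So the advice for $\overline W$ has bounded length regardless of its depth.

*The set $\overline{W'}\subseteq M_{j+1}$.* Let $\Phi$ be the union of all sets $C$ and all tails from those steps $i\le j$ of this round that are at distance at most 2 from $M_{j+1}$. There are boundedly many such steps, and $\Phi$ avoids $W'$.

We claim that $\Phi$ contains every $v\in U_1\setminus W'$ that is live or lies in some $A(B')$. For live vertices inside $M_{j+1}$ this follows from Lemma 3.7. In the other cases, Lemmas 3.7 and 3.8 show that $v$ was lost in a piece and lies in $\partial D$ for some block $D\subseteq B^+$ at distance at most 1 from $M_{j+1}$. Then $v$ is in a tail attached to $D$, or it lies in a block $B_i$, $i\le j$, in contact with $D$. In both cases $v\in\Phi$ by Lemma 3.6.

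So $U_1\setminus\Phi$ is an ambient set, and the anchors are its vertices in the sets $A(B')$. Here $U_1$ is a region or a set of the first kind.

The remaining children are Boolean combinations of these sets and of unions of tail families. ∎

**Tameness of the states.** Let $U$ be a node belonging to a state, and let $S$ be its set of live vertices. We already know that $\mathrm{rk}(U,V\setminus(U\cup S))$ is bounded.

If a block $B'$ meets both $U$ and $S$, then $S\cap B'$ consists of tail vertices. So $\mathrm{rk}(U\cap B',S\cap B')$ is bounded by Lemma 3.6(b). As blocks are simple, $U$ is simple.

For each block $B'$ meeting $S$ we define a list $\mathcal L(B')$.

- In case (a) of Lemma 3.8, it is the list of $K$.
- In case (b), it consists of the uncles containing live vertices of $U^0$, and of the siblings created on the branch at those steps of the separating round that are at distance at most 3 from $B'_0$.

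This list is bounded and covers $S\cap B'$. Moreover, $S\cap B'$ has bounded rank against all vertices outside $U$ and $\mathcal L(B')$. In case (a) this follows from (R2) and Lemma 3.8(a). In case (b), the vertices outside $U^0$ that are not live for it have bounded rank against $U^0\supseteq S\cap B'$. The relevant vertices inside $U^0$ split no group, except in the last alternative of Lemma 3.8(c), where Lemma 3.6(b) bounds the rank.

A node $\overline W$ gets the union of its lists $\mathcal L(B')$. A node $U_j$ gets the list of $U_1$ and the siblings created at steps of this round at distance at most 4 from $M_j$. This includes all its lists $\mathcal L(B')$. These lists are bounded and coherent.

Next, $W\setminus\overline W$ has bounded cut-rank. Its vertices split no class of $\overline W$. It has bounded rank against the outside vertices of $W$ that are not live. Its vertices split no group in another block, and groups in their own block are handled by Lemma 3.6(b). The same holds for $W'$. So the leaf of trimmed vertices has bounded cut-rank, and it avoids $Z$.

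**Decomposing a set $T$.** Let $T$ be removed from $U_j$ at time $t$, with tails inside $B_j\cup B''$ attached to $B'$. Let $Q$ consist of the vertices of $B'$ that lie in $U_j$ or are live for it.

The rank $\mathrm{rk}(T,V\setminus(T\cup Q))$ is bounded. For vertices outside $B'$ this is Lemma 3.6(b). Vertices of $B'\setminus Q$ are quiet for $U_j$ or lie in $B_K\setminus K$.

The list of $T$ consists of its siblings, the uncles containing live vertices of $U_j$, and $\mathcal L(B')$ if $B'$ has live vertices. It covers $Q$, and by the above $Q$ has bounded rank against everything outside $T$ and this list.

For each time $s\le t$, define the following sets.

- $D_s$ is the union of the blocks inside $B_j\cup B''$ that are in contact with a block inside $B'$. By Lemma 3.4(b) there are at most two.
- $Q_s$ is the set of vertices of $Q$ in blocks that are in contact with $D_s$.
- $E_s\subseteq D_s$ is the set of vertices of $T$ that split the intersection of $Q$ with some cell.
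- $T_s$ is the union of the tails in $T$ that meet $E_s$ and lie inside $D_s$.

Put $T_{t+1}=T$ and $Q_{t+1}=Q$. All these sets shrink as $s$ decreases, and $T_1=\emptyset$. The children of $T_s$ are:

- the set $T_{s-1}$;
- each tail in $T_s$ that meets $E_{s-1}$ but is not contained in $D_{s-1}$;
- one leaf formed by the tails in $T_s$ that avoid $E_{s-1}$.

There are boundedly many children by Lemma 3.6(d). They are describable, by the description of $T$ and Observation 2.1.

For $s\le t$, the vertices of $Q\setminus Q_s$ split no cell of $D_s$. With Lemma 3.6(b), this shows that $T_s$ and each of its children have bounded rank against their outside vertices not in $Q_s$. This also holds for $s=t+1$. In particular these sets are simple, as $Q_s\subseteq B'$. The set $Q_s$ meets boundedly many cells of time $s-1$, so the leaf has bounded cut-rank. It also avoids $Z$.

For $T_s$ we take $S=Q_s$. Its list is that of $T$ together with the boundedly many tails in $T$ that meet $E_s$ and are not contained in $D_s$. These tails were split off earlier, so they are uncles, and the lists are coherent. Every other vertex of $T\setminus T_s$ avoids $E_s$, so it has one of boundedly many traces on $Q_s$. This gives the second rank bound of Definition 2.3.

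Each tail $K'$ that is a child of $T_s$ becomes a new region. We put $t_{K'}=t$ and $Q_{K'}=Q_s$, and let $B_{K'}$ be the block containing $K'$. Its list is that of $T_s$ together with its siblings. Then (R1) and (R2) hold, the first part of (R1) by Lemma 3.6(b).

**The constants.** The bounds do not grow with the nesting of regions. They are fixed in the following order, each depending only on earlier ones:

1. the number of types, and hence $\mathrm{rk}(K,B_K\setminus K)$;
2. the other rank in (R1), whose proof uses only item 1 for the parent region;
3. the number of uncles meeting $Q_K$, which comes from Lemma 3.8(b);
4. the rank of a state against vertices that are not live, and the number of uncles containing live vertices;
5. the bounds for $\mathcal L(B')$ in case (b);
6. the bounds in (R2), which use only case (b);
7. the bounds for $\mathcal L(B')$ in case (a).

None of them depends on $Z$. Leaves satisfy Definition 2.3 with $S=\emptyset$. This proves Proposition 3.1. ∎

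### 3.3 Proving Step III

**Lemma 3.10.** *For every $k$ there is $m$ such that, if $G$ has a $k$-tame decomposition with singleton leaves, then any left-to-right order of the leaves has grid rank less than $m$.*

*Proof.* Suppose the grid rank is at least $m$, with $m$ huge. Keeping $\lfloor m/2\rfloor$ row intervals and as many column intervals, we get pairwise disjoint intervals $I_a$ and $J_b$ with $\mathrm{rk}(I_a,J_b)\ge\log_2m$. Below, "many" means a number that tends to infinity with $m$. Every node is an interval.

Take a minimal node $U^*$ containing at least $\sqrt m$ intervals of one kind, say $I_a$. It meets at most $k\sqrt m+k+2$ intervals $J_b$. Every other $J_b$ has large rank against $U^*$, so it meets $\Omega(U^*)$. Hence one uncle $W^*$ of $U^*$ contains many $J_b$.

Descend from $U^*$, always to a child containing the most intervals $I_a$. At most two intervals partially overlap a node. So, after renumbering, we find many nodes $U_1\subset U_2\subset\dots\subseteq U^*$ with $I_a\subseteq U_a\setminus U_{a-1}$. Each uncle of $U_a$ meets at most one of these intervals. A greedy selection therefore gives $h$ indices such that $I_{a'}$ avoids $U_a\cup\Omega(U_a)$ whenever $a'>a$. Here $h$ is a large constant depending on $k$. Put
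$$Q_a=\big(S(U_a)\cap W^*\big)\setminus\bigcup_{a'<a}S(U_{a'}).$$
Definition 2.3 gives $\mathrm{rk}(I_{a'},Q_a)\le k$ for $a'\ne a$, and $\mathrm{rk}(I_a,W^*\setminus Q_a)\le hk$.

Symmetrically, we obtain $h$ intervals $J_b\subseteq W^*$ and sets $P_b\subseteq U^*$ with $\mathrm{rk}(P_b,J_{b'})\le k$ for $b'\ne b$, and $\mathrm{rk}(U^*\setminus P_b,J_b)\le hk$.

Let $R_{ab}=I_a\cap P_b$ and $C_{ab}=J_b\cap Q_a$. Then $\mathrm{rk}(R_{ab},C_{ab})\ge\log_2m-2hk$, while $\mathrm{rk}(R_{ab},C_{a'b'})\le k$ for $(a,b)\ne(a',b')$. Partition each of these sets by its traces on the sets with other indices on the opposite side. This gives at most $2^{kh^2}$ classes per set. As $m$ is huge, we can shrink the sets to single classes so that $R_{ab},C_{ab}$ remain non-homogeneous. Now every other pair $R_{ab},C_{a'b'}$ is homogeneous, with some value $g(a,b,a',b')$.

By the product Ramsey theorem [13], we may keep $k+2$ values of each index so that $g$ depends only on how $a$ compares with $a'$ and how $b$ compares with $b'$. For $a\ne a'$, the matrix $(g(a,b,a',b'))_{b,b'}$ has rank at most $k$. A non-constant matrix of this form has rank at least $k+1$. So $g$ does not depend on $b,b'$ when $a\ne a'$, and symmetrically.

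Hence $g$ takes one value $\gamma$ whenever $a\ne a'$ and $b\ne b'$. Number the remaining values of each index by $1,\dots,k+2$, and choose in each $R_{ii}\times C_{ii}$ a pair with adjacency $1-\gamma$. These pairs show that $U^*$ is not $k$-simple, a contradiction. ∎

### 3.4 Concluding the Main Proof

We first make Proposition 3.1 algorithmic. List the describable sets. Consider all pairs $(U,\mathcal L)$, where $U$ is describable and $\mathcal L$ is a list of at most $k$ describable sets disjoint from $U$.

The conditions of Definition 2.3 for such a pair can be tested in polynomial time. Indeed, if some $S$ works, take at most $k$ columns spanning the matrix between $U$ and $V\setminus(U\cup S)$. The outside vertices whose columns are not in this span form a subset of $S$ that also works. So we can try all choices of at most $k$ columns.

Process the pairs by increasing $|U|$. Accept a pair that passes the test if either $U$ is an allowed leaf, or $U$ can be partitioned into between 2 and $k$ sets that are accepted with coherent lists. This takes polynomial time. If the twin-width is at most 2, then $(V,\emptyset)$ is accepted. Whenever it is accepted, we obtain a $k$-tame decomposition with the required leaves.

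*Proof of Theorem 1.1.* We recursively decompose sets $X$ with $|X|\ge2$ and cut-rank at most $r$ in $G$, starting with $X=V$.

Choose a set $Y$ of at most $r$ vertices outside $X$ whose columns span the cut matrix of $X$, and choose $x\in X$. Run the procedure above on $G[X\cup Y]$ with $Z=Y\cup\{x\}$. If it fails, report that $G$ has twin-width more than 2. This is correct, because twin-width does not increase in induced subgraphs.

Otherwise intersect all nodes with $X$, and omit empty and repeated sets. Each leaf that is not a singleton is a proper subset of $X$. By the choice of $Y$, it has cut-rank at most $r$ in $G$, so we recurse on it. There are at most $|V|$ calls.

Each node of the final decomposition comes from one call. The vertices outside the set $X$ of that call add at most $r$ to each rank in Definition 2.3, and they keep the node simple. So the final decomposition is $k'$-tame for an absolute constant $k'$, and its leaves are singletons.

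Lemma 3.10 and Theorem 2.2 now give a contraction sequence of bounded width. Finally, refine the tree arbitrarily to a binary tree. Each new node is a union of at most $k'$ simple sets, so this branch decomposition has bounded mim-width. ∎

*Proof of Corollary 1.2.* Each listed problem is solvable in polynomial time given a branch decomposition of bounded mim-width [3, 10, 16]. Theorem 1.1 supplies one. ∎

## 4 Conclusions

Contraction sequences of bounded width can be found in polynomial time on all graphs of twin-width at most 2, with no sparsity or stability assumption. The algorithm does not decide whether the twin-width is at most 2.

The method does not extend directly to twin-width 3. The $K_{2,2}$-free graphs of twin-width at most 3 constructed in [4] have unbounded tree-width, and hence unbounded mim-width [9]. So they have no tame decomposition into singletons.

**Question 4.1.** Can a contraction sequence of bounded width be computed in polynomial time for every graph of twin-width at most 3?

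## References

1. S. Arnborg, D. Corneil, A. Proskurowski. Complexity of finding embeddings in a $k$-tree. *SIAM J. Algebraic Discrete Methods*, 1987.
2. P. Bergé, É. Bonnet, H. Déprés. Deciding twin-width at most 4 is NP-complete. *ICALP*, 2022.
3. B. Bergougnoux, J. Dreier, L. Jaffke. A logic-based algorithmic meta-theorem for mim-width. *SODA*, 2023.
4. B. Bergougnoux, J. Gajarský, G. Guśpiel, P. Hliněný, F. Pokrývka, M. Sokołowski. Sparse graphs of twin-width 2 have bounded tree-width. *ISAAC*, 2023.
5. É. Bonnet, Y. Chang. Graphs of twin-width at most 2 have bounded mim-width. arXiv:2611.39623.
6. É. Bonnet, U. Giocanti, P. Ossona de Mendez, P. Simon, S. Thomassé, S. Toruńczyk. Twin-width IV: ordered graphs and matrices. *STOC*, 2022; arXiv:2102.03117.
7. É. Bonnet, E. J. Kim, A. Reinald, S. Thomassé, R. Watrigant. Twin-width and polynomial kernels. *Algorithmica*, 2022.
8. É. Bonnet, E. J. Kim, S. Thomassé, R. Watrigant. Twin-width I: tractable FO model checking. *J. ACM*, 2022.
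9. N. Brettell, A. Munaro, D. Paulusma, S. Yang. Comparing width parameters on graph classes. *European J. Combin.*, 2025.
10. B.-M. Bui-Xuan, J. A. Telle, M. Vatshelle. Fast dynamic programming for locally checkable vertex subset and vertex partitioning problems. *Theoret. Comput. Sci.*, 2013.
11. J. Dreier, N. Mählmann, S. Toruńczyk. First-order model checking on monadically dependent graph classes. arXiv:2611.08143.
12. R. Ganian, M. Rocton. Computing twin-width via treedepth and vertex integrity. arXiv:2606.20331.
13. R. Graham, B. Rothschild, J. Spencer. *Ramsey Theory*, 2nd edition. Wiley, 1990.
14. M. Grohe, D. Neuen. Canonisation and definability for graphs of bounded rank width. arXiv:1901.10330.
15. I. Heinrich, M. Lichter, K. Pakhomenko, S. Raßmann. Weisfeiler-Leman on graphs of small twin-width. arXiv:2601.05892.
16. L. Jaffke, O. Kwon, J. A. Telle. A unified polynomial-time algorithm for Feedback Vertex Set on graphs of bounded mim-width. arXiv:1710.07148.
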